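# Reed's domination conjecture holds for 3-connected cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 3-connected cubic graph on $n$ vertices has a dominating set of size at most $\lfloor (n+1)/3\rfloor$. This settles the 3-connected case of Reed's 1996 conjecture, in the sharp form conjectured by Kelmans in 2006. The best previous bound for this class was $5n/14$. We prove more: every such graph has a spanning forest of 3-vertex paths, claws and at most one single edge.

## 1. Introduction

Graphs are finite and simple. The domination number $\gamma(G)$ is the least size of a vertex set $D$ such that every vertex outside $D$ has a neighbour in $D$.

### Previous results

Reed [14] proved that $\gamma\le 3n/8$ for $n$-vertex graphs of minimum degree three. He conjectured that $\gamma\le\lceil n/3\rceil$ for connected cubic graphs. Kostochka and Stodolsky [10] disproved this, and Kelmans [6] and Stodolsky [15] found 2-connected counterexamples.

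The 3-connected case remained open. Kelmans [6, Section 3] conjectured that Reed's bound holds there, and that it improves to $\lfloor n/3\rfloor$ when $n\equiv1\pmod 3$. Equivalently, $\gamma\le\lfloor (n+1)/3\rfloor$. The strongest results known to us are the following.

* Connected cubic graphs with $n>8$ satisfy $\gamma\le 5n/14$. This is due to Kostochka and Stocker [9], improving the bound $4n/11$ of [11]. It is still the best general bound [1], and we know of no better one for 3-connected graphs.
* Hamiltonian cubic graphs satisfy $\gamma\le\lfloor (n+1)/3\rfloor$. This is due to Cropper, Greenwell, Hilton and Kostochka [2]; see also [6, 7].
* Cubic graphs of girth at least six satisfy $\gamma\le n/3$. This was recently proved by Cheng, Shen and Zhang [1], after work of Löwenstein and Rautenbach [13] and of Dorbec and Henning [4].

### New results

**Theorem 1.** *Every 3-connected cubic graph $G$ on $n$ vertices satisfies $\gamma(G)\le\lfloor (n+1)/3\rfloor$.*

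Kelmans [6] constructed infinitely many graphs attaining this bound in each residue class modulo 3. He also constructed arbitrarily large 2-connected cubic graphs with $\gamma=7n/20$. So both the bound and the connectivity hypothesis are best possible.

Write $\Lambda$ for a 3-vertex path, not necessarily induced. It has a *centre* and two *ends*. A *claw* is a subgraph $K_{1,3}$.

**Theorem 2.** *Every 3-connected cubic graph has a spanning subgraph whose components are $\Lambda$'s, claws and at most one $K_2$.*

Theorem 1 follows at once. If this subgraph has $s$ components, then $n\ge 3s-1$, and choosing a centre in each star gives a dominating set of size $s$.

Kelmans [7] showed that Reed's bound for 3-connected cubic graphs would follow if each of them contained $\lfloor n/3\rfloor$ disjoint $\Lambda$'s. See [8] for more on the relation between packings and domination. We neither assume nor prove that packing statement.

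### Method

We start from Reed's cover method as developed by Kowalik [12]. One chooses a cover of the graph that minimises a potential, and classifies its pieces by their order modulo 3. Leftover endpoints are then *accepted* by vertices that are already in the dominating set. An amortised count shows that the graph cannot be hard to dominate everywhere.

In [12, 14] the target ratio exceeds $1/3$, so long paths pay for themselves and local accounting suffices. At ratio $1/3$ there is no such slack, and we make two changes.

1. We replace paths by chains of *blossoms*, a modulo 3 analogue of Edmonds' blossoms [5].
2. We amortise over a whole alternating tree (Lemma 5). The splitting step in this count is modelled on the structure of minimally unsatisfiable formulas with one more clause than variables [3].

The proof is self-contained.

### Conventions

All congruences are modulo 3. A *tiling* of a vertex set $S$ is a family of $\Lambda$'s whose vertex sets partition $S$. If one exists, $S$ is *tileable*. The empty set is tileable.

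A set is *good* if it can be partitioned into $\Lambda$'s and claws. In a cubic graph, a tiled set together with any further vertices adjacent to centres of the tiling is good.

A vertex $v\in S$ is *loose in $S$* if it has a neighbour $v'\in S$ such that $S\setminus\{v,v'\}$ is tileable. It remains loose if a disjoint tileable set is added to $S$.

## 2. Blossoms and chains

In this section $G$ is an arbitrary graph. A nonempty vertex set $K$ is a *blossom* if it has the following two properties.

* **(B1)** $K-v$ is tileable for every $v\in K$.
* **(B2)** For all $u,v\in K$, possibly equal, the graph obtained from $G[K]$ by adding a new pendant vertex at $u$ and another at $v$ is tileable.

A single vertex is a blossom, and we write $v$ for $\{v\}$. Two disjoint sets are *adjacent* if an edge joins them. A *chain* of *length* $t$ is a sequence $(N_1,\dots,N_t)$ of disjoint blossoms in which consecutive terms are adjacent.

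**Lemma 3.** *Let $(N_1,\dots,N_t)$ be a chain with union $S$.*

*(a) If $t\equiv0$, then $S$ has a tiling in which every single-vertex term $N_i$ with $i\equiv2$ is a centre.*

*(b) If $t\equiv1$, $t\ge4$ and $N_t$ is adjacent to $N_1$, then $S$ is a blossom.*

*(c) If $t\equiv2$ and $i\not\equiv0$, then every vertex of $N_i$ is loose in $S$.*

*(d) Suppose that $t\equiv2$ and that $N_i$ is adjacent to $N_j$, where $j\ge i+2$ and $(i,j)\equiv(1,1)$, $(1,2)$ or $(2,2)$. Then every vertex of $N_i\cup\dots\cup N_j$ is loose in $S$.*

*Proof.* (a) It suffices to treat $t=3$. Choose $p\in N_1$ and $q\in N_3$ with neighbours in $N_2$. Tile $N_1-p$ and $N_3-q$ by (B1), and tile $N_2\cup\{p,q\}$ by (B2). If $N_2$ is a single vertex, it is the centre of the last tile.

(b) For (B1), let $v\in N_i$. Tile $N_i-v$, and apply (a) to the other $t-1$ terms in cyclic order.

For (B2), we may assume by cyclic symmetry that $u\in N_1$ and $v\in N_j$. Let $u^*,v^*$ be the new pendant vertices. The enlarged graph splits into two chains of length divisible by 3, one of which may be empty:

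| Case | First chain | Second chain |
|---|---|---|
| $j\equiv1$ | $u^*,N_1,\dots,N_j,v^*$ | $N_{j+1},\dots,N_t$ |
| $j\equiv2$ | $v^*,N_j,\dots,N_t,N_1,u^*$ | $N_2,\dots,N_{j-1}$ |
| $j\equiv0$ | $u^*,N_1,\dots,N_{j-1}$ | $v^*,N_j,\dots,N_t$ |

Apply (a) to both chains.

(c) Reversing the chain exchanges the residues 1 and 2, so assume $i\equiv2$. Given $v\in N_i$, add a new pendant vertex $v^*$ at $v$. By (a), the chains $(N_1,\dots,N_i,v^*)$ and $(N_{i+1},\dots,N_t)$ are tileable. The tile containing $v^*$ has the form $v^*vv'$. Deleting it leaves a tiling of $S\setminus\{v,v'\}$.

(d) If $i\equiv j$, then $N_i\cup\dots\cup N_j$ is a blossom by (b). Merge it into one term. The new chain has length $\equiv2$ and the merged term is at position $i$, so (c) applies.

If $(i,j)\equiv(1,2)$, the parts before $N_i$ and after $N_j$ are tileable by (a). The cyclic sequence $N_i,\dots,N_j$ has length $\equiv2$ and can be read as a chain starting at any of its terms. Apply (c) to that first term. ∎

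## 3. Alternating trees

From now on $G$ is a 3-connected cubic graph with vertex set $V$. Let $d(S)$ be the number of edges between $S$ and $V\setminus S$. Then
$$d(S)\ge3\qquad\text{whenever }\emptyset\ne S\ne V.\tag{1}$$

An *alternating tree* $T$ consists of blossoms, called *nodes*, and edges of $G$, called *links*, all pairwise vertex-disjoint. Each of the two vertices of a link is *attached* to one node in which it has a neighbour. We view each link as an edge between these two nodes, and require that the result is a tree.

Let $V(T)$ be the set of vertices in nodes and links. Vertices in nodes are called *outer*. Since $G$ is cubic, each vertex of a link has at most two outer neighbours.

The tree path between nodes $K$ and $L$ gives a chain
$$T[K,L]=(K,a_1,b_1,K_1,\dots,a_r,b_r,L)$$
of length $\equiv1$, where the $a_ib_i$ are the links on the path. In particular $T[K,K]=(K)$.

Let $S$ be a subtree, possibly a single node, and let $p$ be a link not in $S$. The vertex of $p$ *far from $S$* is the one attached to the component of $T-p$ that does not contain $S$.

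**Lemma 4.** *If $S$ is a subtree of $T$, then $V(T)\setminus V(S)$ has a tiling in which, for each link outside $S$, its vertex far from $S$ is a centre.*

*Proof.* Pair each node $M$ outside $S$ with the first link $ab$ on the path from $M$ to $S$, where $b$ is attached to $M$. The chains $(a,b,M)$ partition $V(T)\setminus V(S)$. Apply Lemma 3(a). ∎

We need four more terms.

* $T$ is *reduced* if no edge of $G$ joins two different nodes.
* An *exit* is an edge from an outer vertex to $V\setminus V(T)$.
* A *shortcut* is an edge from a node $L$ to a link vertex that is far from $L$.
* A *rearrangement* of $T$ is an alternating tree with the same nodes and links, but possibly different attachments.

**Lemma 5.** *Let $T$ be reduced, with $V(T)\ne V$. Then $T$ has at least three exits, or some rearrangement of $T$ has a shortcut.*

*Proof.* Suppose that no rearrangement has a shortcut.

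**Step 1: an acyclic digraph.** For a rearrangement $T'$, define a digraph $D(T')$ on the links. Put $p\to q$ if some vertex $y$ of $p$ has neighbours in two nodes whose path in $T'$ uses $q$. Call this path a *witness* for the arc. Since $y$ has at most two outer neighbours, it is attached to one of these two nodes. A loop would therefore give a shortcut, so there are no loops.

We claim that every $D(T')$ is acyclic. Otherwise, choose $T'$ and a directed cycle $p_1\to\dots\to p_k\to p_1$ with $k\ge2$ minimum over all rearrangements. Read its indices cyclically. Let $Q_i$ be a witness for $p_i\to p_{i+1}$, viewed as a set of links. By minimality and the absence of loops, $p_{i+1}$ is the only link of the cycle in $Q_i$.

Let $y$ be the vertex of $p_2$ that gives $Q_2$. Say that $Q_2$ joins $K$ to $L$ and that $y$ is attached to $K$. Attach $y$ to $L$ instead. Since $p_2\notin Q_2$, the nodes $K$ and $L$ lie in the same component of $T'-p_2$. So the result is a rearrangement $T''$.

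Tree paths avoiding $p_2$ are unchanged. A tree path $Q$ using $p_2$ is replaced by the symmetric difference $Q\triangle Q_2$. Hence the arcs $p_i\to p_{i+1}$ for $3\le i\le k$ survive. Also $p_3\in Q_1\triangle Q_2$, so $p_1\to p_3$ is an arc of $D(T'')$. This gives a shorter cycle, or a loop if $k=2$. The claim follows.

**Step 2: counting exits.** Call a subtree $S$ of $T$ *closed* if all outer neighbours of its link vertices lie in its own nodes. The tree $T$ itself is closed. Let $\mu(S)$ count the edges from outer vertices of $S$ to $V\setminus V(S)$. We prove by induction on the number of links that
$$\mu(S)\ge4\quad\text{for every closed subtree $S$ with at least one link.}\tag{2}$$

By Step 1, some link $ab$ of $S$ receives no arc of $D(T)$ from a link of $S$. Let $S_a$ and $S_b$ be the components of $S-ab$ to which $a$ and $b$ are attached. By the choice of $ab$, both are closed. Since there are no loops, all outer neighbours of $a$ lie in $S_a$, and all those of $b$ lie in $S_b$. Let $t_a,t_b\in\{1,2\}$ be the numbers of these neighbours. As $T$ is reduced,
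$$\mu(S)=(\mu(S_a)-t_a)+(\mu(S_b)-t_b).$$

By symmetry it suffices to show that $\mu(S_a)-t_a\ge2$.

* If $S_a$ has a link, this follows by induction.
* If $S_a$ is a single node $K$ and $t_a=1$, it follows from $d(K)\ge3$.
* If $S_a$ is a single node $K$ and $t_a=2$, then $d(K)-1=d(K\cup\{a\})\ge3$ by (1), since $b\notin K\cup\{a\}$. So $d(K)\ge4$.

This proves (2). Thus $T$ has at least four exits if it has a link. Otherwise it has at least three by (1). ∎

## 4. The search

Let $z$ be a vertex and let $\mathcal P$ be a family of disjoint $\Lambda$'s avoiding $z$. Put $U=\{z\}\cup V(\mathcal P)$. The *search from $z$ in $\mathcal P$* starts with the one-node tree $\{z\}$ and applies the following operations as long as possible.

* **Grow.** Suppose a node $K$ is adjacent to an end $a$ of a path $abc\in\mathcal P$ disjoint from the tree. Add the link $ab$ and the node $\{c\}$. Attach $a$ to $K$ and $b$ to $\{c\}$.
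* **Shrink.** Suppose two different nodes $K,L$ are adjacent in $G$. Contract $T[K,L]$ to a single node, which is a blossom by Lemma 3(b).

The search terminates, because each Grow uses a new member of $\mathcal P$ and each Shrink reduces the number of nodes. The *root* $R$ is the node containing $z$. Both operations preserve the following properties.

* **(I1)** $V(T)$ consists of $z$ and the vertices of some members of $\mathcal P$.
* **(I2)** Each link consists of an end and the centre of a member of $\mathcal P$. The centre is the vertex far from $R$.

Let $T$ be the final tree. It is reduced. Call a member of $\mathcal P$ *untouched* if it is disjoint from $V(T)$.

A *route* is a chain $(N_1,\dots,N_t)$ inside $V(T)$, together with a tiling of the rest of $U$, such that:

* $z\in N_1$ and $t\equiv1$;
* $N_i$ is a single vertex whenever $i\not\equiv1$;
* the tiling contains every untouched member of $\mathcal P$.

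The *tips* of the route are the vertices of $N_t$. Its *acceptors* are the terms $N_i$ with $i\equiv2$ and the centres of its tiling. Applying Lemma 3(a) to $(N_1,\dots,N_{t-1})$ and (B1) to $N_t$ gives:
$$\text{for every tip $w$, the set $U-w$ has a tiling in which all acceptors are centres.}\tag{3}$$

A route is *accepted* if one of its tips is adjacent to one of its acceptors. In that case $U$ is good, by (3).

**Lemma 6.**

*(a) Every outer vertex of $T$ is a tip of some route.*

*(b) If a member of $\mathcal P$ is not untouched, then its centre lies in a term $N_i$ with $i\not\equiv2$ of some route.*

*(c) If $U\ne V$, then there is an accepted route, or at least three edges join outer vertices to $V\setminus U$.*

*Proof.* Let $T'$ be any rearrangement of $T$ and let $L$ be a node. The chain $T'[R,L]$ is a route: tile the rest of $U$ using Lemma 4 and the untouched paths.

Taking $T'=T$ proves (a). It also proves (b). Indeed, by (I2), a centre in $V(T)$ that is not outer occurs at a position $\equiv0$ of some $T[R,L]$.

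For (c), apply Lemma 5. Suppose first that a rearrangement $T'$ has a shortcut $wy$ with $w\in L$. Consider the route $T'[R,L]$. If the link containing $y$ lies on this chain, then $y$ is at a position $\equiv2$. Otherwise $y$ is a centre of the tiling from Lemma 4. In both cases the route is accepted.

Suppose instead that $T$ has three exits. Since Grow does not apply, an exit ending in $U$ ends at the centre of an untouched path. By (a), this gives an accepted route. If there is no such exit, all three end in $V\setminus U$. ∎

## 5. A tiling that misses one vertex

The next lemma handles the case $U=V$, which Lemma 6(c) excludes.

**Lemma 7.** *If $V-v$ is tileable for some vertex $v$, then $V$ is good.*

*Proof.* Suppose that $V$ is not good. Choose a largest blossom $K\ne V$ such that $V\setminus K$ is tileable. One exists, because $\{v\}$ qualifies. By (B1),
$$\text{no vertex of $K$ is adjacent to a centre of any tiling of $V\setminus K$.}\tag{4}$$

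Call a chain $(N_1,\dots,N_t)$ in $V\setminus K$ an *ear* if:

* $t\ge3$ and $t\equiv0$;
* $N_1$ and $N_t$ are single vertices adjacent to $K$;
* every $N_i$ with $i\equiv2$ is a single vertex;
* the rest of $V\setminus K$ is tileable.

**There is no ear.** Suppose there is one. By Lemma 3(b), its union with $K$ is a blossom with tileable complement. By maximality this union is $V$.

Suppose that $K$ is adjacent to $N_i$ for some $1<i<t$. If $i\equiv2$, Lemma 3(a) contradicts (4). If $i\equiv0$, then $K\cup N_1\cup\dots\cup N_i$ is a blossom. If $i\equiv1$, then $K\cup N_i\cup\dots\cup N_t$ is a blossom. In the last two cases the complement is a nonempty chain of length $\equiv0$, contrary to the maximality of $K$.

So the two vertices $N_1$ and $N_t$ separate $K$ from $N_2$. This contradicts 3-connectivity.

**Constructing an ear.** Fix a tiling $\mathcal P$ of $V\setminus K$. By connectivity and (4), $K$ is adjacent to an end $a$ of some path $abc\in\mathcal P$. By Lemma 3(a), $K\cup\{a,b\}$ has a tiling in which $a$ is a centre.

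Search from $c$ in $\mathcal P\setminus\{abc\}$, so that $U=V\setminus(K\cup\{a,b\})$. An accepted route would make $V$ good. So would an outer vertex adjacent to $a$, by Lemma 6(a) and (3). At most two edges join $U$ to $b$. Hence, by Lemma 6(c), some outer vertex of the final tree is adjacent to $K$.

Consider the first moment in the search at which some outer vertex $y$ is adjacent to $K$.

If this happens at the start or after a Grow, then $\{y\}$ is a node of the current tree $T$. By Lemma 4 and (I1), the chain $(a,b,T[R,\{y\}])$ is an ear.

Otherwise it happens when a path $T[L,L']$ is shrunk, where $T$ now denotes the tree just before this Shrink. Then $y$ belongs to a link $p=yy'$ on that path. By (I2) and (4), the vertex of $p$ far from $R$ is $y'$. Let $M$ be the node to which $y'$ is attached. Name $L$ and $L'$ so that $M,L$ lie in one component of $T-p$ and $L',R$ lie in the other. Since $L$ and $L'$ are adjacent in $G$,
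$$(y,\ y',\ T[M,L],\ T[L',R],\ b,\ a)$$
is a chain. Its length is $\equiv2+1+1+2\equiv0$.

The nodes of $T[M,L]$ occupy positions $\equiv0$, and those of $T[L',R]$ occupy positions $\equiv1$. So every term at a position $\equiv2$ is a single vertex. The rest of $V\setminus K$ is tileable, by (I1) and Lemma 4 applied to each component of $T-p$. Thus this chain is an ear.

In both cases we have a contradiction. ∎

## 6. Proof of Theorem 2

A *cover* is a spanning subgraph of $G$ whose components are $K_1$'s, $K_2$'s, $\Lambda$'s and claws. Its *potential* is
$$\Phi=3\cdot\#K_1+2\cdot\#K_2.$$
A cover is *optimal* if it minimises $\Phi$. We show that an optimal cover has no $K_1$ and at most one $K_2$. Since $G$ is cubic, an edge entering a claw from outside always ends at a leaf of the claw.

### 6.1. An optimal cover has no $K_1$

Suppose that $\{z\}$ is a component. Search from $z$ in the family of all $\Lambda$-components.

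The set $U$ is not good, since otherwise $\Phi$ could be lowered by 3. So there is no accepted route, and $U\ne V$ by Lemma 7. By Lemma 6 and (3), there is an edge $wy$ such that $w\in U$, $y\notin U$ and $U-w$ is tileable.

Retile $U-w$, so that $w$ replaces $z$ as the single vertex. There are three possibilities.

* If $y$ is a $K_1$, join it to $w$. This lowers $\Phi$ by 4.
* If $y$ lies in a $K_2$, add $w$ to form a $\Lambda$. This lowers $\Phi$ by 5.
* If $y$ is a leaf of a claw, detach it and form the component $wy$. This lowers $\Phi$ by 1.

Each contradicts optimality.

### 6.2. An optimal cover has at most one $K_2$

Suppose that some optimal cover has two $K_2$-components, and fix one of them, $e$. Consider all optimal covers having $e$ as a component. Let $X$ be the set of vertices that lie in a $K_2$-component other than $e$ in at least one of these covers.

The set $X$ is nonempty and disjoint from $e$. So there is an edge $xa$ with $x\in X$ and $a\notin X$. Fix an optimal cover with distinct $K_2$-components $e$ and $xz$. Let $\mathcal P$ be its family of $\Lambda$-components, and put
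$$Y=\{x,z\}\cup V(\mathcal P).$$
We will show that $Y$ is good. This lowers $\Phi$ by 2 and gives the required contradiction.

Suppose that $v$ is loose in $Y$. Re-covering $Y$ gives an optimal cover with components $e$ and $vv'$, so $v\in X$. In particular,
$$a\text{ is not loose in }Y.\tag{5}$$

Suppose also that $v$ has a neighbour $y\notin Y$. By Section 6.1, $y$ lies in a $K_2$ or is a leaf of a claw. Detach $y$ from its component and form the path $v'vy$. In the first case, two $K_2$'s become a $\Lambda$ and a $K_1$. In the second, a $K_2$ and a claw become two $\Lambda$'s. Both changes lower $\Phi$. Hence
$$\text{a vertex that is loose in $Y$ has no neighbour outside $Y$.}\tag{6}$$

Both $x$ and $z$ are loose in $Y$. By (5) and (6), the vertex $a$ lies on a member of $\mathcal P$.

#### Case 1: $a$ is the centre of a member of $\mathcal P$

Search from $z$ in $\mathcal P$, so that $U=Y-x$. For any route $(N_1,\dots,N_t)$, the chain $(x,N_1,\dots,N_t)$ has length $\equiv2$, and the rest of $Y$ is tileable. By Lemma 3(c), every vertex of a term $N_i$ with $i\not\equiv2$ is loose in $Y$.

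It follows from Lemma 6(a) that all outer vertices are loose in $Y$. It follows from Lemma 6(b) and (5) that the path with centre $a$ is untouched.

By (6), every edge from an outer vertex to $V\setminus U$ ends at $x$. There are at most two such edges, because the neighbour $a$ of $x$ is not outer. Lemma 6(c) therefore gives a route with a tip $w$ adjacent to an acceptor.

The vertex $a$ is also an acceptor of this route. By (3), the set $Y\setminus\{x,w\}$ has a tiling in which both $x$ and $w$ are adjacent to centres. So $Y$ is good.

#### Case 2: $a$ is an end of a path $abc\in\mathcal P$

We extend the chain $(z,x,a,b,c)$ at both ends, one end at a time.

**The first end.** Search from $z$ in $\mathcal P\setminus\{abc\}$. The ground set is $U_1=Y\setminus\{x,a,b,c\}$. Each route $(N_1,\dots,N_t)$ gives a chain
$$C=(N_t,\dots,N_1,x,a,b,c)$$
of length $\equiv2$ whose complement in $Y$ is tileable. Its terms at positions $\equiv0$ are $a$ and the single vertices $N_i$ with $i\equiv2$.

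A tip lies in the first term of $C$. It is loose in $Y$ by Lemma 3(c), so by (6) it has no neighbour outside $Y$. The vertices $b$ and $c$ are at positions $\equiv1$ and $\equiv2$. So a tip is adjacent to neither of them, since Lemma 3(d) would then contradict (5).

Thus edges from outer vertices to $V\setminus U_1$ end at $x$ or $a$, and at most two end at $x$. By Lemma 6, some route is accepted or has a tip adjacent to $a$.

Fix such a route $(N_1,\dots,N_t)$, with its tiling $\mathcal Q$ and its chain $C$. We have a vertex $w\in N_t$ with a neighbour $y$ such that
$$y\text{ is a centre of }\mathcal Q,\text{ or a term of }C\text{ at a position}\equiv0.\tag{7}$$

**The second end.** Now search from $c$ in $\mathcal Q$. The ground set is $U_2=\{c\}\cup V(\mathcal Q)$. Each route $B=(M_1,\dots,M_s)$ of this search gives a chain
$$C_B=(N_t,\dots,N_1,x,a,b,M_1,\dots,M_s)$$
of length $t+3+s\equiv2$. The tiling of the route $B$ covers the rest of $Y$. The term $M_i$ is at a position $\equiv i+1$, so all terms of $C_B$ at positions $\equiv0$ are single vertices.

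Call a vertex *available for $B$* if it is a term of $C_B$ at a position $\equiv0$ or a centre of the tiling of $B$. Every acceptor of $B$ is available for $B$.

**Claim A.** *The vertex $y$ is available for every route $B$.*

By (7), we may assume that $y$ is the centre of a member of $\mathcal Q$. It suffices to show that this member is untouched in the second search. If it is not, Lemma 6(b) gives a route $B$ with $y\in M_i$ and $i\not\equiv2$. In $C_B$, the edge $wy$ then joins position 1 to a position $\not\equiv0$ beyond $a$. By Lemma 3(d), $a$ is loose in $Y$, contrary to (5).

**Claim B.** *Some route $B$ has a tip $w'$ adjacent to a vertex available for $B$.*

This is immediate if there is an accepted route. Otherwise, by Lemma 6(c), at least three edges join outer vertices to $V\setminus U_2$. At most two of them end at $b$, since $b$ is adjacent to $a\notin U_2$. Choose such an edge $w'y'$ with $y'\notin U_2\cup\{b\}$, and a route $B$ with tip $w'$.

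The vertex $w'$ lies in the last term of $C_B$, at a position $\equiv2$. It is loose in $Y$ by Lemma 3(c), so $y'\in Y$ by (6). Thus $y'$ lies in one of the terms $N_t,\dots,N_1,x,a$. If that term were at a position $\not\equiv0$, it would precede $a$, and Lemma 3(d) would contradict (5). So $y'$ is available for $B$, which proves the claim.

**Conclusion.** Take $B$ and $w'$ from Claim B, and write $C_B=(C_1,\dots,C_m)$. Then $m\equiv2$, $w\in C_1$ and $w'\in C_m$. Tile $Y\setminus\{w,w'\}$ as follows:

* tile $C_1-w$ and $C_m-w'$ by (B1);
* tile the chain $(C_2,\dots,C_{m-1})$ by Lemma 3(a);
* use the tiling of $B$ on the rest.

Every vertex available for $B$ is a centre of this tiling. By Claims A and B, both $w$ and $w'$ are adjacent to centres. So $Y$ is good.

Both cases contradict optimality. An optimal cover therefore has no $K_1$ and at most one $K_2$. This proves Theorem 2, and with it Theorem 1. ∎
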